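\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mldeg}{MLdeg}

\title{\textbf{A Short Proof that the Toric \\ Maximum Likelihood Degree is Monotonic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Am\'endola, Oldekop and Wiesmann proved that the maximum likelihood (ML) degree of a toric model bounds that of each facial submodel, as conjectured by Coons and Sullivant. We give a short algebraic proof for arbitrary complex scalings. The ML degree is the rank of the toric ring as a module over the sufficient statistics, and linear independence lifts from a facet by cancelling one variable. The same viewpoint shows that solvability of the likelihood equations by radicals passes to facial submodels.
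\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{maximum likelihood (ML) degree} of an algebraic statistical model counts the complex critical points of its likelihood function for generic data \cite{CHKS06, HS14}. Among the best studied models are the \emph{log-affine} ones \cite{Sul18}. Such a model is specified by a configuration $A$ of lattice points and a vector $c$ of scalings, and its Zariski closure is the \emph{scaled toric variety} $X_{A,c}$. For most $c$ the ML degree agrees with the degree of $X_{A,c}$, but for special $c$ it is smaller \cite{ABB19}. Hence volumes of polytopes do not suffice to compare the ML degrees of two models.

Keeping only the points and scalings on a face $F$ of $\conv(A)$ gives the \emph{facial submodel} $X_{A_F,c_F}$. Coons and Sullivant showed that ML degree one is inherited by facial submodels, and predicted an inequality in general \cite[Theorem 3.2 and Conjecture 3.5]{CS21}. Am\'endola, Oldekop and Wiesmann established it in \cite{AOW25}. This article gives a simpler proof of their result.

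\begin{theorem*}[Monotonicity of toric ML degree]
For every scaled toric variety $X_{A,c}$ and every face $F$ of $\conv(A)$,
\[
    \mldeg(X_{A_F,c_F}) \leq \mldeg(X_{A,c}).
\]
\end{theorem*}

The proof in \cite[\S 3]{AOW25}, the only earlier one we know of, works with individual critical points. It pads generic data on a facet with zeros, so that critical points of the submodel become solutions of the full likelihood equations on the toric boundary. The main work is to show that these possibly singular solutions are isolated. This takes an extra genericity condition, a splitting of the equations into two systems and a Jacobian computation. The parameter continuation theorem then gives the inequality.

We count linearly independent functions instead of points, which makes all of these steps unnecessary. The only outside result we need is the textbook fact that the generic fiber of a map has as many points as the degree of its function field extension. That fact is applied to each model separately. The comparison of the two models consists of dividing a linear relation by a power of a variable and then setting that variable to zero.

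The reduction to a facet and the coordinates adapted to it are taken from \cite{AOW25}. Viewing the ML degree as the degree of a map is standard, see \cite{HS14}, and also \cite{FMS22} for toric polar maps. The cancellation is the classical argument from valuation theory that a residue degree is at most the degree of the field extension \cite[Chapter VI]{ZS60}. Our contribution is the observation that monotonicity is an instance of it.

\begin{example}
\label{ex:trapezoid}
Take the lattice points $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$ of a trapezoid, with scaling $c=(1,3,2,1,\lambda)$ for $\lambda\in\CC^*$. The surface $X_{A,c}$ has degree three. Its ML degree is three for $\lambda\notin\{1,2\}$ and two for $\lambda\in\{1,2\}$. The long edge has ML degree two, so the theorem explains why no value of $\lambda$ causes a further drop. We verify these numbers in Example~\ref{ex:relation}.
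\end{example}

In Section~\ref{sec:rank} we fix notation and express the ML degree as a rank. Section~\ref{sec:monotonicity} proves the theorem. Section~\ref{sec:applications}, on which the proof does not depend, draws a consequence for Galois groups of likelihood equations.

\section{ML Degree as a Rank}
\label{sec:rank}

Let $A=(a_{ji})\in\ZZ^{(d+1)\times n}$ have rank $d+1$. Its rows are numbered $0,\dots,d$, and row $0$ consists of ones. Its columns $a_1,\dots,a_n$ are distinct lattice points with convex hull $\conv(A)$. For $c\in(\CC^*)^n$, let $Y\subseteq\CC^n$ be the Zariski closure of the image of
\[
    (\CC^*)^{d+1}\to\CC^n,\quad
    \theta=(\theta_0,\dots,\theta_d)\mapsto(c_1\theta^{a_1},\dots,c_n\theta^{a_n}).
\]
This is the affine cone over $X_{A,c}\subseteq\PP^{n-1}$. It is irreducible of dimension $d+1$, and its coordinate ring is the integral domain
\[
    R_A=\CC[\theta^{a_1},\dots,\theta^{a_n}]\subseteq\CC[\theta_0^{\pm1},\dots,\theta_d^{\pm1}].
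\]

\begin{definition}
Write $u_+=u_1+\dots+u_n$. The \emph{ML degree} $\mldeg(X_{A,c})$ counts, for generic data $u\in\CC^n$, the solutions $p$ of the likelihood equations
\begin{equation}
    \label{eq:likelihood}
    Ap=u_+^{-1}Au,\qquad p\in Y\cap(\CC^*)^n.
\end{equation}
\end{definition}

Row $0$ forces $p_1+\dots+p_n=1$, so this is the definition used in \cite[\S 2]{AOW25}. The system \eqref{eq:likelihood} depends on $A$ only through its row space, because $Y$ is the closure of the set of points $(c_1e^{v_1},\dots,c_ne^{v_n})$ with $v$ in the complex row space. We may therefore change the basis of that space, and we handle matrices of lower rank by discarding redundant rows. This applies to the matrix $A_F$ of columns lying on a face $F$, whose scalings form the vector $c_F$.

The \emph{sufficient statistics} are the components of the map $\pi\colon Y\to\CC^{d+1}$, $p\mapsto Ap$, namely
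\[
    f_j=\sum_{i=1}^n a_{ji}\,c_i\,\theta^{a_i}\in R_A,\qquad j=0,\dots,d.
\]
We call $g_1,\dots,g_r\in R_A$ \emph{independent} if a relation
\begin{equation}
    \label{eq:relation}
    \sum_{i=1}^r h_i(f_0,\dots,f_d)\,g_i=0,\qquad h_i\in\CC[y_0,\dots,y_d],
\end{equation}
holds only for $h_1=\dots=h_r=0$. The largest such $r$ is the rank of $R_A$ as a module over $\CC[y_0,\dots,y_d]$. The following standard fact identifies it with the ML degree.

\begin{theorem}[{\cite[Proposition 7.16]{Har92}}]
\label{thm:fiber}
If $V\to W$ is a dominant morphism of irreducible complex varieties of equal dimension, then $\CC(V)$ is a finite extension of $\CC(W)$, and a generic fiber has exactly $[\CC(V):\CC(W)]$ points.
\end{theorem}

\begin{lemma}
\label{lem:rank}
The ML degree of $X_{A,c}$ is the maximal number of independent elements of $R_A$.
\end{lemma}

\begin{proof}
Multiplication by $u_+$ identifies the solutions of \eqref{eq:likelihood} with $\pi^{-1}(Au)\cap(\CC^*)^n$, and $Au$ is a generic point of $\CC^{d+1}$. A generic fiber misses $Y\setminus(\CC^*)^n$, which has dimension at most $d$. So the ML degree is the size of a generic fiber of $\pi$.

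If $\pi$ is not dominant, this fiber is empty and $h(f_0,\dots,f_d)=0$ for some $h\neq0$, so both numbers are zero. If $\pi$ is dominant, the $f_j$ are algebraically independent, and by Theorem~\ref{thm:fiber} the ML degree is the dimension of $L=\CC(Y)$ over $K=\CC(f_0,\dots,f_d)$. Since the generators $\theta^{a_i}$ of $L$ are algebraic over $K$, the ring $R_A$ spans $L$ over $K$. Finally, clearing denominators shows that independence is the same as linear independence over $K$.
\end{proof}

\section{Monotonicity by Cancellation}
\label{sec:monotonicity}

It remains to see that independent elements on a facet lift to independent elements.

\begin{theorem}[Monotonicity of toric ML degree]
\label{thm:main}
For every scaled toric variety $X_{A,c}$ and every face $F$ of $\conv(A)$,
\[
    \mldeg(X_{A_F,c_F}) \leq \mldeg(X_{A,c}).
\]
\end{theorem}

\begin{proof}
Every proper face is reached by repeatedly passing to a facet, so let $F$ be a facet. Choose a basis of the row space whose last row lists the values of an integral linear form that vanishes on $F$ and is positive on the other columns. With the columns on $F$ listed first,
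\[
    A=\begin{pmatrix}A_F&\star\\0&w\end{pmatrix},
    \qquad\text{where all entries of $w$ are positive.}
\]
Setting $\theta_d=0$ is then a surjective ring homomorphism $R_A\to R_{A_F}$, $g\mapsto\bar g$. It sends $f_0,\dots,f_{d-1}$ to the sufficient statistics of $X_{A_F,c_F}$, and it sends $f_d$ to zero. Note that $f_d\neq0$, since each column off $F$ contributes its own monomial with a nonzero coefficient.

Let $r=\mldeg(X_{A_F,c_F})$. By Lemma~\ref{lem:rank} there are $g_1,\dots,g_r\in R_A$ such that $\bar g_1,\dots,\bar g_r$ are independent in $R_{A_F}$. Suppose that the $g_i$ satisfy a relation \eqref{eq:relation} with the $h_i$ not all zero. As $R_A$ is a domain and $f_d\neq0$, we may divide the $h_i$ by the largest power of $y_d$ that divides all of them. After this, some $h_i(y_0,\dots,y_{d-1},0)$ is nonzero. Setting $\theta_d=0$ in \eqref{eq:relation} gives
\[
    \sum_{i=1}^r h_i(\bar f_0,\dots,\bar f_{d-1},0)\,\bar g_i=0,
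\]
contradicting the independence of the $\bar g_i$. Hence $g_1,\dots,g_r$ are independent, and Lemma~\ref{lem:rank} yields $r\leq\mldeg(X_{A,c})$.
\end{proof}

No assumption on the lattices generated by $A$ or $A_F$ was needed. Distinctness of the columns served only to ensure $f_d\neq0$, so the proof also covers repeated columns when the scalings are positive. The next example shows a relation being restricted to a facet.

\begin{example}
\label{ex:relation}
For the trapezoid of Example~\ref{ex:trapezoid}, put $x=\theta_1$, $q=(1+x)(1+2x)$ and $\ell=1+\lambda x$. Then $f_0-f_2=\theta_0q$ and $f_2=\theta_0\theta_2\ell$. For generic $y$, the equations $f_j=y_j$ thus determine $\theta_0$ and $\theta_2$ from $x$, and they reduce to
\[
    y_1=(y_0-y_2)\,\frac{xq'}{q}+y_2\,\frac{x\ell'}{\ell}.
\]
The ML degree is the degree of the right-hand side as a rational function of $x$, which is the number of distinct roots of $q\ell$. Multiplying by $\theta_0^3q\ell$ gives a relation \eqref{eq:relation} among the monomials $\theta_0^3x^i$ for $0\leq i\leq3$. At $y_2=0$ it becomes
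\[
    \theta_0^3\,\ell\cdot(y_1q-y_0xq')=0.
\]
The last factor is the likelihood equation of the long edge, which has two solutions.
\end{example}

\section{Applications}
\label{sec:applications}

A vertex has ML degree one, so Theorem~\ref{thm:main} implies that $\pi$ is always dominant. Every model therefore has a finite extension $L/K$ as in the proof of Lemma~\ref{lem:rank}. Let $G_{A,c}$ be the Galois group of its normal closure. This group is solvable exactly when the critical points can be expressed by radicals in the sufficient statistics. For earlier work on Galois groups in ML estimation, see \cite{GMS06} and \cite[\S 4.2]{Duf25}.

We use the following fact \cite[Chapter II, Proposition 9.9]{Neu99}. If $N/K$ is a finite Galois extension and $v$ is a nonarchimedean valuation on $N$, then the extension of residue fields is normal, and its automorphism group is a quotient of the stabilizer of $v$ in $\mathrm{Gal}(N/K)$.

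\begin{corollary}
For every face $F$ of $\conv(A)$, the group $G_{A_F,c_F}$ is a quotient of a subgroup of $G_{A,c}$. In particular, if the likelihood equations of $X_{A,c}$ are solvable by radicals, then so are those of every facial submodel.
\end{corollary}

\begin{proof}
We may take $F$ to be a facet, with coordinates as in the proof of Theorem~\ref{thm:main}. Write $L_F/K_F$ for its field extension. The order of vanishing at $\theta_d=0$ is a valuation $v$ on $L$ whose residue field contains $L_F$. Every nonzero element of $K$ has the form
\[
    f_d^m\,\frac{h_1(f_0,\dots,f_d)}{h_2(f_0,\dots,f_d)},\qquad m\in\ZZ,\quad y_d\nmid h_1h_2.
\]
Here $v(f_d)>0$, while the numerator and denominator of the fraction have valuation zero because $\bar f_0,\dots,\bar f_{d-1}$ are algebraically independent. So the residue field of $K$ is $K_F$. Now extend $v$ to the normal closure $N$ of $L/K$. By the fact above, the residue field of $N$ is Galois over $K_F$, and its group is a quotient of a subgroup of $G_{A,c}$. This field contains $L_F$, so its group surjects onto $G_{A_F,c_F}$.
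\end{proof}

When $G_{A,c}$ is trivial, this recovers the theorem of Coons and Sullivant that rationality of the maximum likelihood estimator is inherited by faces.

\end{document}
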